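# Actions of relative Weyl groups: a short proof of Bonnafé's comparison theorem

Claude

*Autonomous unpublished manuscript*

## General introduction

Induce a cuspidal local system supported by a unipotent class of a Levi subgroup. The endomorphism algebra of the resulting perverse sheaf can be identified with the group algebra of the relative Weyl group in two natural ways. Lusztig's isomorphism $\Theta$ [L1, Theorem 9.2] is normalized at the induced unipotent class, and governs the generalized Springer correspondence. Bonnafé's isomorphism $\Theta'$ [B2] is normalized on the cuspidal local system itself, and is convenient in the presence of a Frobenius endomorphism.

The main theorem of [B2] constructs $\Theta'$, shows that it differs from $\Theta$ by a linear character $\gamma$, and reads $\gamma$ off the stabilizer of a point. We give a short proof of this theorem, valid in every characteristic.

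The closest earlier work is the revised version [B3] of [B2]. It keeps the method of [B2], and shows that the hypothesis $C_G(u)\subset P$ made there always holds for cuspidal data. For symplectic and special orthogonal groups, $\Theta'$ and $\gamma$ were obtained by Waldspurger [Wa, VIII.8–9]. On Lie algebras, Lusztig's normalization is studied in [L2, §§6–7], and by Achar, Henderson, Juteau and Riche [AHJR, §3], who assume the analogue of $C_G(u)\subset P$.

## Introduction to the proof

Let $K$ be the induced perverse sheaf, $X$ its support, and $u$ an element of the induced unipotent class. The proof in [B2] has four stages:

1. It finds an open subset of $X$ over which the induction morphism is finite, and extends the group actions over it.
2. It determines the fibre over $u$, using $C_G(u)\subset P$. This shows that the stabilizer is the graph of a morphism $\varphi$.
3. It passes to a second family of varieties to deal with inseparability.
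4. It writes $K$ as a proper direct image and computes the stalks of its simple summands.

We dispense with these stages by arguing from the sheaf to the stabilizer. For formal reasons, the lowest stalk of $K$ at $u$ is a space of equivariant functions on a finite set, on which $\Theta'$ acts by translation. We never determine this set. By the definition of $\Theta$, translation by $w$ is the scalar $\gamma(w)$. We apply this to a function supported on one free orbit of the component group, an orbit supplied by Zariski's main theorem. The support of the function gives the existence of $\varphi$, and its value gives the formula for $\gamma$. The inclusion $C_G(u)\subset P$ is neither assumed nor proved.

The objects in the statement are Bonnafé's, as is the idea of using a normalization to reach $u$. The contribution here is the reversed deduction.

Section 1 lists the quoted results, none of which is a result of [B2] or [B3]. The theorem is stated in §2 and proved in §§3–4. Section 5 contains two complements, one of which is a proof of the result of [B1] that [B2] only quotes.

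## Notation

**Fields, varieties, sheaves.** Varieties are separated and defined over an algebraically closed field of arbitrary characteristic. Sheaves have coefficients in $\overline{\mathbb Q}_\ell$, with $\ell$ invertible in that field. Direct images are not derived. A vector space also denotes the corresponding constant sheaf.

**Algebraic groups.** For an element $x$ of an algebraic group $J$, we put $A_J(x)=C_J(x)/C_J^\circ(x)$. Conjugation by $x$ is written $\operatorname{int}x$.

**Reductive group.** We fix a connected reductive group $G$ and a parabolic subgroup $P$, with Levi subgroup $L$ and unipotent radical $V$. We put
$$W=N_G(L)/L,\qquad Z=Z(L)^\circ,\qquad Z_{\rm reg}=\{z\in Z\mid C_G^\circ(z)=L\}.$$
We fix a unipotent class $C$ of $L$, an element $v\in C$, and an irreducible cuspidal local system $\mathcal E$ on $C$. It corresponds to an irreducible module $E$ for the group $A=A_L(v)$, with character $\zeta$. If $A$ acts on the right on a set $S$, we write
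$$\operatorname{Map}_A(S,E)=\{f:S\to E\mid f(sa)=a^{-1}f(s)\text{ for all }s\in S,\ a\in A\}.$$

## 1. Preliminaries

### 1.A. The induced class

Let $C^G$ be the unipotent class of $G$ that meets $CV$ in a dense subset. We fix $u\in C^G\cap vV$.

**Theorem 1.1 (Lusztig–Spaltenstein** [LS, Theorem 1.3], [Sp, II.3.2]**).** *The set $C^G\cap CV$ is a single $P$-class. Moreover $C_G^\circ(u)\subset P$ and $\dim C_G(u)=\dim C_L(v)$.*

### 1.B. Lusztig's isomorphism

Let $\mathcal F=\overline{\mathbb Q}_\ell\boxtimes\mathcal E$, a local system on $ZC\simeq Z\times C$. Let $Y$ be the union of the conjugates of $Z_{\rm reg}C$, and let $X$ be its closure. Consider
$$\pi:\widetilde Y=G\times_L Z_{\rm reg}C\longrightarrow Y,\qquad g*x\longmapsto gxg^{-1}.$$
The $L$-equivariant local system $\mathcal F$ gives a local system $\widetilde{\mathcal F}$ on $\widetilde Y$. Put
$$\mathcal K=\pi_*\widetilde{\mathcal F},\qquad K=IC(X,\mathcal K)[\dim Y],\qquad \mathcal A=\operatorname{End}K=\operatorname{End}\mathcal K .$$
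For $n\in N_G(L)$, an isomorphism $\mathcal F\to(\operatorname{int}n)^*\mathcal F$ lifts the map $g*x\mapsto gn^{-1}*nxn^{-1}$ to $\widetilde{\mathcal F}$, and so induces an automorphism of $K$. This automorphism spans a line $\mathcal A_w\subset\mathcal A$, where $w=nL$. Part (a) of the next theorem justifies these definitions.

**Theorem 1.2 (Lusztig** [L1, §3 and Theorem 9.2]**).**

(a) *$Y$ is smooth, irreducible and locally closed in $G$. The group $N_G(L)$ stabilizes $C$ and $\mathcal E$, and $\pi$ is a finite Galois covering with group $W$.*

(b) *Let $M\supset L$ run over the Levi subgroups of the parabolic subgroups that are minimal among those strictly containing $P$. The groups $N_M(L)/L$ have order $2$ and generate $W$.*

(c) *$\mathcal A=\bigoplus_{w\in W}\mathcal A_w$. Each $\mathcal A_w$ has a unique element $\Theta_w$ acting as the identity on $\mathcal H_u^{-\dim Y}K$, and $w\mapsto\Theta_w$ is an algebra isomorphism $\Theta:\overline{\mathbb Q}_\ell W\to\mathcal A$.*

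### 1.C. The extended relative Weyl group

Put $N=N_G(L)\cap C_G(v)$ and
$$\Gamma=N/C_L^\circ(v),\qquad W^\circ=(N\cap C_G^\circ(v))/C_L^\circ(v).$$
The group $L\cap C_G^\circ(v)$ is the centralizer of the torus $Z$ in a connected group, so it is connected and equal to $C_L^\circ(v)$. Thus the normal subgroups $W^\circ$ and $A$ of $\Gamma$ meet trivially. Hence they commute, and $W^\circ$ embeds in $W$.

**Proposition 1.3 (Bonnafé** [B1]**).** *The map $W^\circ\to W$ is bijective. Consequently $\Gamma=W^\circ\times A$.*

A proof is included in §5.A. We identify $W^\circ$ with $W$.

### 1.D. Two general facts

**(1.4)** *Let $\iota$ be a birational morphism between irreducible varieties, with normal target. The points that are isolated in their fibres form an open set, on which $\iota$ is an open immersion.*

This is Zariski's main theorem [EGA, III 4.4.9 and IV 13.1.4].

**(1.5)** *Let $j$ be the inclusion of a smooth dense open subset in an irreducible variety $S$. Then $\mathcal H^0IC(S,\mathcal L)=j_*\mathcal L$, functorially in the local system $\mathcal L$. If $S$ is normal, then $j_*E=E$.*

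The first assertion follows from Deligne's formula [BBD, 2.1.11]. The second holds because a connected variety étale over a normal one is irreducible.

## 2. Action of the relative Weyl group

### 2.A. The set-up

Let
$$Y'=G/C_L^\circ(v)\times Z_{\rm reg},\qquad \rho:Y'\to Y,\quad (gC_L^\circ(v),z)\mapsto gzvg^{-1}.$$
The group $\Gamma$ acts on the right on $Y'$, preserving $\rho$, by
$$(gC_L^\circ(v),z)\cdot n=(gnC_L^\circ(v),\,n^{-1}zn)\qquad(n\in N).$$

The group $Q=C_L^\circ(v)V$ is normal in $C_L(v)V$, with quotient $A$, and both groups normalize $ZvV$. Put
$$X'=\{(x,gQ)\in G\times G/Q\mid g^{-1}xg\in ZvV\}\simeq G\times_Q ZvV .$$
This variety is smooth and irreducible. The group $A$ acts **freely** on it by $(x,gQ)a=(x,gaQ)$. Let $\mu:X'\to G$ be the first projection, and let $u'=(u,Q)\in X'$.

**Lemma 2.1.** (a) *The map $(gC_L^\circ(v),z)\mapsto(gzvg^{-1},gQ)$ is an $A$-equivariant open immersion $Y'\to X'$.*

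(b) *The fibre $\mu^{-1}(u)$ is finite.*

*Proof.* (a) Equivariance is clear. After the faithfully flat base change $G\to G/Q$, the map becomes the product of $\mathrm{id}_G$ with
$$V\times Z_{\rm reg}\longrightarrow ZvV,\qquad (y,z)\longmapsto yzvy^{-1}.$$
For $z\in Z_{\rm reg}$ we have $\alpha(z)\ne1$ for every root $\alpha$ occurring in $V$. Hence $C_V(zv)\subset C_V(z)=1$, and $\operatorname{Ad}(zv)^{-1}-1$ is invertible on $\operatorname{Lie}V$. The first fact shows that the displayed map is injective. The second shows that it is étale at each point $(1,z)$, and so everywhere by $V$-equivariance. It is therefore an open immersion.

(b) Let $(u,gQ)\in X'$. Being unipotent, $g^{-1}ug$ lies in $vV$. By Theorem 1.1 it equals $p^{-1}up$ for some $p\in P$, and projecting to $L$ gives $p\in C_L(v)V$. Thus $g\in C_G(u)C_L(v)V$. This set is a finite union of left cosets of $Q$, because $C_G^\circ(u)\subset C_P(u)\subset C_L(v)V$. ∎

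We regard $Y'$ as a dense open subset of $X'$. Then $\mu$ extends $\rho$, so $\mu(X')\subset X$.

### 2.B. The theorem

For $w\in W^\circ$, choose a representative $\dot w\in N\cap C_G^\circ(v)$.

**Theorem 2.2 (Bonnafé).**

(a) *For each $w\in W^\circ$ there is an isomorphism $\theta'_w:\mathcal F\to(\operatorname{int}\dot w)^*\mathcal F$ that is the identity of $E$ on the stalks at the points of $Zv$. The induced automorphisms $\Theta'_w$ of $K$ define an algebra isomorphism $\Theta':\overline{\mathbb Q}_\ell W^\circ\to\mathcal A$.*

(b) *There is a linear character $\gamma:W^\circ\to\{\pm1\}$ such that $\Theta'_w=\gamma(w)\Theta_w$ for all $w$.*

(c) *The action of $\Gamma$ on $Y'$ extends to an open subset of $X'$ containing $u'$. The stabilizer $H$ of $u'$ in $\Gamma=W^\circ\times A$ is the graph of a group morphism $\varphi:W^\circ\to A$.*

(d) *The element $\varphi(w)$ acts on $E$ as the scalar $\gamma(w)$. In particular*
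$$\gamma=\frac1{\zeta(1)}\,\zeta\circ\varphi ,$$
*and $\gamma$ is the only irreducible character $\chi$ of $W^\circ$ with $\langle\operatorname{Res}^\Gamma_H(\chi\otimes\zeta),1_H\rangle\neq0$.*

**Remark 2.3.** The variety $X'$ is the variety $\widetilde X'_0=G\times_P(L/C_L^\circ(v)\times Z\times V)$ of [B2, (3.5)]. Indeed, the $P$-variety in parentheses maps onto $P/Q=L/C_L^\circ(v)$ with fibre $ZvV$. Under this identification, $u'$ is the point $\tilde u'$ of [B2].

Two extensions of the action agree wherever both are defined, since $Y'$ is dense. So $H$ and $\varphi$ are Bonnafé's $H_G(L,v,1)$ and $\varphi^G_{L,v}$. Theorem 2.2 therefore contains (6.1), Proposition 6.4, Corollary 6.5, Proposition 6.9 and Corollary 6.10 of [B2]. □

## 3. The second isomorphism

We prove parts (a) and (b) of Theorem 2.2.

The orbit map $c:L/C_L^\circ(v)\to C$ is finite, and its fibres are free $A$-orbits. The sheaf $(c_*E)^A$ is $L$-equivariant, and its stalk at $v$ is the $A$-module $\operatorname{Map}_A(A,E)=E$. Hence $(c_*E)^A=\mathcal E$, whether or not $c$ is separable.

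Put $\Sigma'=L/C_L^\circ(v)\times Z$ and $\Sigma'_{\rm reg}=L/C_L^\circ(v)\times Z_{\rm reg}$. Then $c$ induces a finite morphism
$$\tilde c:Y'=G\times_L\Sigma'_{\rm reg}\longrightarrow\widetilde Y,$$
with $\rho=\pi\tilde c$ and $\widetilde{\mathcal F}=(\tilde c_*E)^A$. So $\rho$ is finite and
$$\mathcal K=(\rho_*E)^A. \tag{3.1}$$
As $W^\circ$ commutes with $A$, it acts on the left on this sheaf of functions by translation:
$$(\Theta'_wf)(y)=f(yw). \tag{3.2}$$

Conjugation by $\dot w$ on $\Sigma'$ covers $\operatorname{int}\dot w$ on $ZC$, commutes with $A$, and preserves $\{C_L^\circ(v)\}\times Z$. Transport of functions along it is therefore an isomorphism $\theta'_w$ with the property required in (a). The action on $Y'$ can be written
$$(g*\sigma)w=g\dot w*\dot w^{-1}\sigma\dot w\qquad(\sigma\in\Sigma'_{\rm reg}),$$
so the automorphism induced by $\theta'_w$ is (3.2). Thus $\Theta'_w$ spans $\mathcal A_w$, and (a) follows from Theorem 1.2(c).

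It also follows that $\Theta'_w=\gamma(w)\Theta_w$ for a non-zero scalar $\gamma(w)$. Both families are multiplicative, so $\gamma$ is a character. Its values are $\pm1$ by Theorem 1.2(b). This proves (b). ∎

## 4. The morphism $\varphi$ and the character $\gamma$

We now prove parts (c) and (d).

Let $\nu:\widehat X\to X$ be the normalization of $X$ in the function field of $Y'$. It is a finite morphism, and $\Gamma$ acts on $\widehat X$ over $X$ because it acts on that field. Since $Y'$ is normal and finite over $Y$, we have $\nu^{-1}(Y)=Y'$.

### 4.A. The stalk at $u$

Let $j:Y\to X$ and $\hat\jmath:Y'\to\widehat X$ be the inclusions. By (1.5) and (3.1),
$$\mathcal H^{-\dim Y}K=j_*\mathcal K=(j_*\rho_*E)^A=(\nu_*\hat\jmath_*E)^A=(\nu_*E)^A .$$
These identifications commute with translation by $W^\circ$. Thus $\mathcal H_u^{-\dim Y}K=\operatorname{Map}_A(\nu^{-1}(u),E)$, with $\Theta'_w$ acting by translation. But $\Theta_w$ acts on this stalk as the identity. So (b) gives
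$$f(xw)=\gamma(w)f(x) \tag{4.1}$$
for all $f\in\operatorname{Map}_A(\nu^{-1}(u),E)$, $x\in\nu^{-1}(u)$ and $w\in W^\circ$.

### 4.B. A free orbit

The variety $X'$ is normal and has the same function field as $Y'$. Hence $\mu=\nu\iota$ for a morphism $\iota:X'\to\widehat X$ that is the identity on $Y'$. By density, $\iota$ is $A$-equivariant.

Let $U\subset X'$ be the set of points that are isolated in their $\iota$-fibres. By Lemma 2.1, it contains $Y'$ and $\mu^{-1}(u)$. By (1.4), it is open, and $\iota$ identifies it with an open subset of $\widehat X$. In particular, $u'A$ is a free $A$-orbit in $\nu^{-1}(u)$.

### 4.C. End of the proof

Let $e\in E$ be non-zero. Since the orbit is free, we may define $f\in\operatorname{Map}_A(\nu^{-1}(u),E)$ by $f(u'a)=a^{-1}e$ and $f=0$ outside $u'A$. For $w\in W^\circ$, (4.1) gives
$$f(u'w)=\gamma(w)e\neq0 .$$
So $u'w\in u'A$. There is thus a unique $\varphi(w)\in A$, independent of $e$, such that $u'w\varphi(w)=u'$. Then
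$$\varphi(w)e=f\bigl(u'\varphi(w)^{-1}\bigr)=f(u'w)=\gamma(w)e. \tag{4.2}$$

We have $u'\Gamma=u'A\subset U$. Therefore $\bigcap_{h\in\Gamma}Uh$, formed in $\widehat X$, is a $\Gamma$-stable open subset of $U$ containing $Y'$ and $u'$. By construction, the stabilizer of $u'$ is the graph of $\varphi$. This graph is a subgroup of $W^\circ\times A$, so $\varphi$ is a morphism. This proves (c).

The first assertion of (d) is (4.2), and taking traces gives the formula for $\gamma$. Finally, under $H\simeq W^\circ$ the restriction of $\chi\otimes\zeta$ becomes $\zeta(1)\chi\gamma$. This contains the trivial character exactly when $\chi=\gamma^{-1}=\gamma$. The proof of Theorem 2.2 is complete. ∎

## 5. Complements

### 5.A. Proof of Proposition 1.3

No novelty is claimed here. As in [L1, Proposition 9.5], the argument looks at the fibre over $v$. It does not use Theorem 2.2.

For a unipotent $x\in G$, put $d_x=\frac12(\dim C_G(x)-\dim C_L(v))$. Then $\dim\mu^{-1}(x)\le d_x$ [L1, Proposition 1.2]. Let $I_x$ be the set of irreducible components of $\mu^{-1}(x)$ of dimension $d_x$. The $A_G(x)$-module $R_x=\operatorname{Map}_A(I_x,E)$ is $H_c^{2d_x}$ of $\{gP\mid g^{-1}xg\in CV\}$, with coefficients in the local system defined by $\mathcal E$. We use the generalized Springer correspondence in the following form [L1, Theorems 6.5 and 9.2]; see also [Sh, 1.2–1.4].

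**(5.1)** *The $G$-classes of pairs $(x,\psi)$, with $\psi$ an irreducible constituent of $R_x$, are in bijection with the irreducible characters $\chi$ of $W$. The multiplicity of $\psi$ in $R_x$ is $\chi(1)$.*

By Theorem 1.2(b) and the inclusions $C_M^\circ(v)\subset C_G^\circ(v)$, we may assume that $P$ is maximal and $|W|=2$. We must show that $W^\circ\ne1$. Since $N_G(L)$ stabilizes $C$, we have $\Gamma/A=W$. An element of $N\setminus L$ conjugates $V$ to the opposite unipotent radical $V^-$, so $\dim C_V(v)=\dim C_{V^-}(v)$.

Apply [CGP, Proposition 2.1.8] to $C_G(v)$ and a cocharacter of $Z$ defining $P$. It says that $C_V(v)$ is connected, and that multiplication
$$C_{V^-}(v)\times C_L(v)\times C_V(v)\longrightarrow C_G(v)$$
is an open immersion. Hence $d_v=\dim C_V(v)$. This number is positive, because $V$ meets the centre of the nilpotent group $\langle v\rangle V$ non-trivially.

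As $d_u=0$, the elements $u$ and $v$ are not conjugate. Also $R_u\ne0$, since $I_u=\mu^{-1}(u)$ is a non-empty free $A$-set. By (5.1), the module $R_v$ therefore has length at most one.

The stabilizer of $(v,Q)$ in $C_G(v)$ is $C_L^\circ(v)C_V(v)$, which is connected of codimension $d_v$. The components of the orbit of $(v,Q)$ thus give a copy of $A_G(v)$ in $I_v$, on which $A_G(v)$ acts by left multiplication and $A$ by right multiplication. So $R_v$ contains $\operatorname{Ind}_A^{A_G(v)}E$, and this module is irreducible.

If $W^\circ=1$, then $\Gamma$ embeds in $A_G(v)$, so $\operatorname{Ind}_A^\Gamma E$ is irreducible too. But $\Gamma$ stabilizes $\zeta$, so the endomorphism algebra of that module has dimension $|\Gamma/A|=2$. This is a contradiction. ∎

### 5.B. Arbitrary unipotent classes

As a tool, [B2, §§2–3] extends the action of $\Gamma$ over a specified open subset of $X$, for any unipotent class $C$. We have not needed this. For completeness, here is Bonnafé's argument in the present notation. The morphism $\pi$ is still a finite covering [L1, 3.2], so $\iota:X'\to\widehat X$ is defined as before.

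Let $X_{\min}$ be the open set of those $x\in X$ with $\dim C_G(x)\le\dim C_L(v)$. Suppose that $y\in X_{\min}\cap z\overline CV$ with $z\in Z$. Its $P$-class has dimension at least $\dim P-\dim C_L(v)=\dim CV$, so it is the dense $P$-class of $z\overline CV$. It follows that $y\in zCV$ and $C_G^\circ(y)\subset P$. Moreover $z$ is conjugate to the semisimple part of $y$, so only finitely many $z$ occur for a given $G$-class.

Hence the fibres over $X_{\min}$ of the proper morphism $G\times_PZ\overline CV\to X$ are finite and lie in $G\times_PZCV$. The morphism $X'\to G\times_PZCV$ induced by $c$ is finite, so $\mu$ is finite over $X_{\min}$. There $\iota$ is finite and birational, and so an isomorphism. Thus $\Gamma$ acts on $\mu^{-1}(X_{\min})$.

If $C_G(u)\subset P$, the proof of Lemma 2.1(b) gives $\mu^{-1}(u)=u'A$. The stabilizer of $u'$ is then again a complement to $A$ in $\Gamma$. □
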